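\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\title{Bounded Palais-Smale sequences with Morse type information for $C^2$ functionals on constraints and on Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the monotonicity trick yields bounded Palais-Smale sequences with Morse type information for constrained functionals which are merely of class $C^2$. On a complete Riemannian Hilbert manifold the same is true if, on bounded sets, either the curvature is bounded from below or the Hessian is bounded and uniformly continuous. It is false in general. The main tool is a variational principle for minimax values.
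\end{abstract}

{\small\noindent Keywords: Minimax methods; Palais-Smale sequences; Approximate Morse index; Smooth variational principles; Hilbert manifolds.}

\section{Introduction and main results}

Solutions of prescribed mass to an equation such as
\begin{equation}\label{eq:model}
-\Delta u+V(x)u+\lambda u=f(u),\qquad u\in H^1(\R^N),\qquad \int_{\R^N}u^2\,dx=\mu,
\end{equation}
are critical points of an energy restricted to an $L^2$-sphere. When $f$ is mass supercritical one looks for them at minimax levels, where Palais-Smale sequences may be unbounded. If no Pohozaev identity is available, a standard remedy is the theorem of Borthwick, Chang, Jeanjean and Soave \cite[Theorems 1.5 and 1.10]{BCJS}. For almost every member of a family $A-\rho B$, it provides a bounded Palais-Smale sequence whose approximate Morse index does not exceed the dimension of the minimax class. Recent applications and variants can be found in \cite{CJ,CLSZ,SZ}.

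That theorem, like the results of Fang and Ghoussoub \cite{FG92,FG94} on which it builds, requires the first two derivatives of the functional to be H\"older continuous, uniformly on bounded sets. Such a condition does not follow from the usual growth assumptions. For $N\ge3$ and $V$ bounded, the energy of \eqref{eq:model} is $C^2$ as soon as $f\in C^1$, $f(0)=0$ and $|f'(t)|\le C(1+|t|^{2^*-2})$. Yet for $f'(t)=|t|^{2^*-2}\cos t$ its second derivative is not even uniformly continuous on bounded sets. Moreover, \cite{BCJS} deals with spheres only, and leaves open whether a useful extension to general Riemannian manifolds is possible.

In this paper we remove the H\"older condition, without replacing it by any other modulus of continuity, and we answer the question on Riemannian manifolds.

\subsection*{Setting and statement of Theorems \ref{thm:mp}, \ref{thm:main} and \ref{thm:counter}}

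We consider two kinds of manifolds $M$. Both are complete metric spaces.

\medskip\noindent\textbf{(C) Constraints.} Let $E$ be a $2$-smooth Banach space: for some $\sigma_E\ge1$,
\begin{equation}\label{eq:smooth}
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2\sigma_E\|y\|^2,\qquad x,y\in E .
\end{equation}
Hilbert spaces have this property with $\sigma_E=1$, and the spaces $W^{1,p}$ have it for $2\le p<\infty$. Let $Y$ be a Banach space, $G\in C^2(E,Y)$ and $M=G^{-1}(0)$, with the distance given by the norm. For $u\in M$ put $T_uM=\ker G'(u)$. We assume given bounded linear right inverses $R_u$ of $G'(u)$ such that
\[
\Lambda(u)=\sup\{\|R_uG''(u)[w,w]\|\ :\ w\in T_uM,\ \|w\|\le1\}
\]
is bounded on bounded subsets of $M$. Functionals are defined on $E$, and we set
\[
D^2\phi(u)=\phi''(u)-\phi'(u)\circ R_u\circ G''(u).
\]

\noindent\textbf{(R) Riemannian manifolds.} $M$ is a smooth connected Riemannian manifold modelled on a Hilbert space and complete for its distance, and $D^2\phi=\nabla d\phi$ is the covariant Hessian.

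\medskip
The setting of \cite{BCJS} is the following case of (C). The space $E$ is a Hilbert space, embedded with norm at most $1$ in a Hilbert space $(H,(\cdot,\cdot))$, and $M=S_\mu=\{u\in E:(u,u)=\mu\}$. With $R_ut=tu/(2\mu)$ one finds $\Lambda(u)\le\|u\|/\mu$ and $D^2\phi(u)=\phi''(u)-\mu^{-1}\phi'(u)[u]\,(\cdot,\cdot)$. Products of such spheres, sets of $H$-orthonormal frames, $L^p$-spheres in $W^{1,p}$ for $p\ge2$, and $M=E$ are also covered by (C).

We write $d\phi(u)$ for the differential of $\phi$ on $T_uM$, and $N_r(K)$ for the open $r$-neighbourhood of a set or a point $K$.

\begin{definition}
For $\theta\in\R$, the \emph{approximate Morse index} $\tilde m_\theta(u)$ is the supremum of the dimensions of the subspaces $W\subset T_uM$ such that $D^2\phi(u)[w,w]<-\theta\|w\|^2$ for all $w\in W\setminus\{0\}$.
\end{definition}

For small $\theta>0$, the number $\tilde m_{-\theta}$ plays the role of index plus nullity. We study $\Phi_\rho=A-\rho B$ for $\rho$ in an interval $I\subset(0,+\infty)$, where $A$ and $B$ are of class $C^2$ and
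\begin{equation}\label{eq:coer}
\begin{gathered}
\text{for every $k$, the set } Z_k=\{u\in M: A(u)\le k,\ B(u)\le k\}\text{ is bounded,}\\
\text{and $B$ is bounded from below on $Z_k$.}
\end{gathered}
\end{equation}
This holds if, as in \cite{BCJS}, $B\ge0$ and one of $A$, $B$ is coercive. We begin with the mountain pass case.

\begin{theorem}\label{thm:mp}
Let $M=S_\mu$ and let $A,B\in C^2(E)$ satisfy \eqref{eq:coer}. Let $\Gamma$ be the set of paths in $S_\mu$ joining two given points $w_1,w_2$. Suppose that $\Gamma\ne\emptyset$ and
\[
c_\rho:=\inf_{\gamma\in\Gamma}\max\Phi_\rho\circ\gamma>\max\{\Phi_\rho(w_1),\Phi_\rho(w_2)\},\qquad\rho\in I.
\]
Then for almost every $\rho\in I$ there are a bounded sequence $\{u_n\}\subset S_\mu$ and $\zeta_n\to0^+$ such that
\[
\Phi_\rho(u_n)\to c_\rho,\qquad\|d\Phi_\rho(u_n)\|\to0,\qquad\tilde m_{\zeta_n}(u_n)\le1\le\tilde m_{-\zeta_n}(u_n).
\]
\end{theorem}

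To state the general result we need the following classes.

\begin{definition}\label{def:family}
A \emph{family of dimension at most $d$ with boundary} $\Sigma\subset M$ is a non-empty set $\Gamma$ of continuous maps $f:D_f\to M$ with two properties. Each $D_f$ is a non-empty compact metrisable space of covering dimension at most $d$. If $f\in\Gamma$, then every map homotopic to $f$ relative to $f^{-1}(\Sigma)$ belongs to $\Gamma$.

Given a non-empty set $\mathcal C$ of non-zero classes in the singular homology group $H_d(M,\Sigma)$, the associated \emph{homological family of dimension $d$} consists of the maps $f$, defined on finite $\Delta$-complexes of dimension at most $d$, for which the image of $f_*:H_d(D_f,f^{-1}(\Sigma))\to H_d(M,\Sigma)$ meets $\mathcal C$.
\end{definition}

The homotopic families of \cite{BCJS} satisfy the first part of the definition, and so do homological families. The support of a relative cycle representing a class of $\mathcal C$ is the image of a member of the homological family: take for $D_f$ the subcomplex of the singular complex of $M$ spanned by its simplices.

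In case (R) we use one of two conditions.
\begin{itemize}
\item[\textbf{(K)}] The sectional curvature of $M$ is bounded from below on bounded sets.
\item[\textbf{(U)}] For every bounded $Z\subset M$, the Hessian $D^2\phi$ is bounded on $Z$, and
$(\phi\circ\gamma)''(t)-(\phi\circ\gamma)''(0)\to0$ as $t\to0$, uniformly over the unit speed geodesics $\gamma$ with $\gamma(0)\in Z$.
\end{itemize}
Condition (U) is a coordinate-free weakening of the H\"older condition on the second derivative. It holds, for instance, if $\phi\in C^3$ and $\nabla^3\phi$ is bounded on bounded sets.

\begin{theorem}\label{thm:main}
Let $M$ be as in {\rm(C)} or {\rm(R)}, and let $A,B$ be $C^2$ functionals satisfying \eqref{eq:coer}. In case {\rm(R)}, assume either that $M$ satisfies {\rm(K)} or that every $\Phi_\rho$ satisfies {\rm(U)}. Let $\Gamma$ be a family of dimension at most $d$ with boundary $\Sigma$ such that
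\begin{equation}\label{eq:geom}
c_\rho:=\inf_{f\in\Gamma}\max\Phi_\rho\circ f>\sup_\Sigma\Phi_\rho,\qquad\rho\in I .
\end{equation}
Then for almost every $\rho\in I$ there are $\{u_n\}\subset M$ and $\zeta_n\to0^+$ such that
\begin{itemize}
\item[(i)] $\Phi_\rho(u_n)\to c_\rho$;
\item[(ii)] $\|d\Phi_\rho(u_n)\|\to0$;
\item[(iii)] $\{u_n\}$ is bounded;
\item[(iv)] $\tilde m_{\zeta_n}(u_n)\le d$.
\end{itemize}
In case {\rm(C)}, if $E$ is a Hilbert space and $\Gamma$ is homological of dimension $d$, one can require in addition
\begin{itemize}
\item[(v)] $\tilde m_{-\zeta_n}(u_n)\ge d$.
\end{itemize}
\end{theorem}

It is natural to ask whether completeness alone suffices in case (R). It does not.

\begin{theorem}\label{thm:counter}
For every $d\ge1$ there are a manifold $M$ as in {\rm(R)}, smooth functionals $A$ and $B\ge0$ satisfying \eqref{eq:coer}, and a family of dimension at most $d$ satisfying \eqref{eq:geom} with $I=(1,2)$, such that $\tilde m_1(u)=\infty$ for every $\Phi_\rho$ and every $u\in M$.
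\end{theorem}

\begin{remark}
An exceptional set of parameters cannot be avoided. Take $M=\R$, $d=0$, $\Sigma=\emptyset$, $A(t)=t^2+e^{-t^2}$, $B(t)=t^2$ and $I=(0,1]$. Then (i) and (iii) are incompatible for $\rho=1$.
\end{remark}

The parameter argument goes back to Struwe \cite{St} and Jeanjean \cite{Je}; we use it in the non-monotone form of Jeanjean and Toland \cite{JT}. For unconstrained functionals it was combined with the Fang-Ghoussoub theorem in \cite{BR,LMR}, under the H\"older condition on bounded sets. The same condition is assumed by Song and Zou \cite{SZ}, who localise the sequences of \cite{BCJS} by means of flow-invariant sets, a question we do not consider here. Two-sided estimates for homological classes are due to Viterbo \cite{Vi} for exact critical points, and to Fang and Ghoussoub \cite{FG94} for approximate ones in the H\"older setting.

For $d=0$ and a fixed functional on a Hilbert space, second order information without uniform continuity follows from the principle of Borwein and Preiss \cite{BP}. On finite dimensional manifolds with curvature bounded from below it is Omori's principle \cite{Om}. Azagra and Fry \cite{AF} proved a second order principle for minima on uniformly locally convex Hilbert manifolds with bounded curvature and positive injectivity radius. Of these geometric assumptions, only the lower curvature bound is needed in Theorem \ref{thm:main}.

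\subsection*{Strategy of the proof of Theorem \ref{thm:main}: localising a minimax value at one point}

In \cite{FG92,FG94,BCJS} one deforms the whole top of an almost optimal set, by an amount which must not depend on that set. This is where uniform continuity is used. We perturb the functional instead. We subtract small bumps one after the other, and stop at the last moment before the minimax value begins to drop. The bump being subtracted at that moment singles out a ball which contains the tops of arbitrarily good competitors. Repeating this with smaller and smaller bumps produces a single point (Theorem \ref{thm:vp}). It then suffices to deform near this point, where continuity of the second derivative is enough.

The use of summable quadratic perturbations and of bumps is borrowed from the principles for minima in \cite{BP,DGZ}. Our perturbation is not smooth, but it is semiconcave, and this is what an upper bound on the index requires.

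The method also applies to even functionals. In case (C), suppose that $M=-M$ and $0\notin M$. We define a \emph{$\Z_2$-family} as in the first part of Definition \ref{def:family}, with the following changes: each $D_f$ carries a continuous involution $\iota$ with $f\circ\iota=-f$, and only homotopies through such maps are considered.

\begin{theorem}\label{thm:sym}
In case {\rm(C)}, let $M=-M$ and $0\notin M$. Let $A,B$ be $C^2$ functionals, even on $M$, satisfying \eqref{eq:coer}. Let $\Gamma$ be a $\Z_2$-family of dimension at most $d$ satisfying \eqref{eq:geom}. Then conclusions {\rm(i)--(iv)} of Theorem \ref{thm:main} hold for almost every $\rho\in I$.
\end{theorem}

For the maps defined on $[0,1]\times S^{N-2}$ in \cite[Theorem 1.12]{BCJS}, this gives the bound $N-1$ in place of $N$.

\medskip
Section \ref{sec:key} contains the quantitative result behind these statements, Theorem \ref{thm:key}. In Section \ref{sec:nocurv} we treat condition (U) and prove Theorem \ref{thm:counter}. Theorems \ref{thm:main} and \ref{thm:mp} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sym} in Section \ref{sec:sym}.

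\section{Statement and proof of Theorem \ref{thm:key}}\label{sec:key}

For a continuous $\psi:M\to\R$ we write $c(\psi)=\inf_{f\in\Gamma}\max\psi\circ f$.

\begin{theorem}\label{thm:key}
Let $M$ be as in {\rm(C)} or {\rm(R)}, let $\phi$ be a $C^2$ functional, and let $\Gamma$ be a family of dimension at most $d$ with boundary $\Sigma$ such that $c:=c(\phi)>\sup_\Sigma\phi$. Let $\eps,r>0$, let $f\in\Gamma$ satisfy $\max\phi\circ f<c+\eps$, and put $K=\im f\cap\{\phi\ge c\}$. In case {\rm(R)}, assume that the sectional curvature is at least $-\kappa$ on $N_r(K)$, where $\kappa\ge0$. Then there is $u\in M$ such that
\begin{enumerate}
\item $c\le\phi(u)<c+\eps$;
\item $\|d\phi(u)\|\le2\eps/r$;
\item $\dist(u,K)<r$;
\item $\tilde m_\theta(u)\le d$ for $\theta=2\sigma\eps/r^2$, where $\sigma=\sigma_E+r\Lambda(u)$ in case {\rm(C)} and $\sigma=1+\kappa r^2/3$ in case {\rm(R)}.
\end{enumerate}
In case {\rm(C)}, if $E$ is a Hilbert space and $\Gamma$ is homological of dimension $d$, there is $u\in M$ satisfying 1 and 2 together with
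\begin{equation}\label{eq:twosided}
\dist(u,K)<2r,\qquad\tilde m_\theta(u)\le d\le\tilde m_{-\theta}(u)\quad\text{for }\theta=(4+2r\Lambda(u))\eps/r^2 .
\end{equation}
\end{theorem}

\begin{remark}
The constant $2$ in item 4 is optimal. On $M=\R^d\times\R$, where $\sigma=1$, take $\phi(z,t)=h(t)-\eps r^{-2}|z|^2$. Here $h\ge0$ is smooth, has compact support, and equals $\eps'(1-t^2/r'^2)$ on $[-r,r]$, with $0<\eps'<\eps$ and $r'>r$. Let $\Gamma$ consist of the maps of a large ball of $\R^d$ which agree with $f(z)=(z,0)$ on the boundary. Then $c=0$, and $\tilde m_\theta=d+1$ throughout $N_r(K)$ for every $\theta<2\eps'/r'^2$.
\end{remark}

We shall use one classical fact from dimension theory \cite[Theorem VI.1]{HW}.

\begin{lemma}\label{lem:dim}
If $X$ is compact metrisable and $\dim X\le d$, the nowhere vanishing maps are dense in $C(X,\R^{d+1})$.
\end{lemma}

Throughout, $\Delta^2_wF(v)=F(v+w)+F(v-w)-2F(v)$. An upper bound $\Delta_w^2F(v)\le C\|w\|^2$ satisfied by several functions is also satisfied by their infimum.

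\subsection{A variational principle for minimax values}

In this subsection $M$ is any complete metric space, and $\Gamma$ is any non-empty set of continuous maps from non-empty compact spaces to $M$. The function $\psi\mapsto c(\psi)$ is non-decreasing and $1$-Lipschitz for the uniform norm. We use the bumps
\[
b_{a,s}(x)=\big(s^2-\dist(x,a)^2\big)_+ .
\]
They take values in $[0,s^2]$ and are $2s$-Lipschitz.

\begin{definition}
A point $u$ is a \emph{pinch point} of $\psi$ if $\psi(u)=c(\psi)$ and, for every neighbourhood $U$ of $u$ and every $\delta>0$, there is $f\in\Gamma$ such that
\[
\psi<c(\psi)+\delta\ \text{ on }\im f,\qquad\psi<c(\psi)\ \text{ on }\im f\setminus U .
\]
\end{definition}

\begin{theorem}\label{thm:vp}
Let $\phi:M\to\R$ be continuous, with $c=c(\phi)$ finite. Let $\eps,r>0$, let $f\in\Gamma$ satisfy $\max\phi\circ f<c+\eps$, and put $K=\im f\cap\{\phi\ge c\}$. Then there are $\lambda_k>0$ with $\lambda:=\sum_{k\ge0}\lambda_k<\eps/r^2$, and a function $g=\sum_{k\ge0}g_k$, such that:
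\begin{enumerate}
\item each $g_k$ is the maximum of finitely many functions $\alpha\,b_{a,s}$ with $0\le\alpha\le\lambda_k$, $s\le r$ and $N_s(a)\subset N_r(K)$;
\item $c(\phi-g)=c$, and $\phi-g$ has a pinch point $u\in N_r(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose positive numbers $r_k,\lambda_k$ with
\[
\max\phi\circ f<c+\lambda_0r_0^2,\qquad\sum r_k<r,\qquad\sum\lambda_k<\eps/r^2 .
\]
Starting from $\psi_0=\phi$ and $f_0=f$, we construct continuous functions $\psi_k$ and maps $f_k\in\Gamma$ such that
\begin{equation}\label{eq:ind}
c(\psi_k)=c,\qquad\max\psi_k\circ f_k<c+\lambda_kr_k^2 .
\end{equation}
Suppose that \eqref{eq:ind} holds for some $k$. The set $K_k=\im f_k\cap\{\psi_k\ge c\}$ is compact and non-empty. For $a\in K_k$, the inequality $\psi_k-\lambda_kb_{a,r_k}<c$ holds at $a$, hence near $a$. Let $a_1,\dots,a_m\in K_k$ be such that the corresponding neighbourhoods cover $K_k$. For $t\in[0,m]$ put
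\[
h_t=\lambda_k\max_{1\le i\le m}\Big(\min\{1,(t-i+1)_+\}\,b_{a_i,r_k}\Big).
\]
These functions have three properties.
\begin{itemize}
\item[(P1)] The map $t\mapsto h_t$ is non-decreasing and continuous for the uniform norm, and $h_0=0$.
\item[(P2)] $\psi_k-h_m<c$ on $\im f_k$.
\item[(P3)] If $j-1\le t\le t'\le j$, then $h_{t'}=h_t$ outside $N_{r_k}(a_j)$.
\end{itemize}
By (P1) and (P2) there is a largest $t_*$ with $c(\psi_k-h_{t_*})=c$, and $t_*<m$. Let $j$ be the integer with $j-1\le t_*<j$, and set
\[
g_k=h_{t_*},\qquad\psi_{k+1}=\psi_k-g_k,\qquad z_k=a_j .
\]
Take $t'\in(t_*,j]$ so close to $t_*$ that $h_{t'}-h_{t_*}\le\lambda_{k+1}r_{k+1}^2$. Since $c(\psi_k-h_{t'})<c$, there is $f_{k+1}\in\Gamma$ with
\[
\psi_{k+1}<c+(h_{t'}-h_{t_*})\quad\text{on }\im f_{k+1}.
\]
This gives \eqref{eq:ind} for $k+1$. By (P3) it also gives
\begin{equation}\label{eq:nested}
K_{k+1}\subset N_{r_k}(z_k).
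\end{equation}

As $z_k\in K_k$, it follows from \eqref{eq:nested} that $\dist(z_{k+1},z_k)<r_k$. Hence $z_k$ converges to some $u\in N_r(z_0)\subset N_r(K)$. Likewise, all the balls used in the construction lie in $N_r(K)$.

The functions $\psi_k$ decrease uniformly to $\psi=\phi-g$, so $c(\psi)=c$. From $c\le\psi_k(z_k)<c+\lambda_kr_k^2$ we get $\psi(u)=c$. Finally, on $\im f_{k+1}$ we have $\psi<c+\lambda_{k+1}r_{k+1}^2$, and $\psi<c$ outside $N_{r_k}(z_k)$. These balls shrink to $u$, so $u$ is a pinch point.
\end{proof}

\subsection{Deformations near a pinch point}

We return to a family $\Gamma$ of dimension at most $d$ with boundary $\Sigma$. A \emph{chart at $u$} is a homeomorphism $\Xi$ from an open neighbourhood of $0$ in a Banach space $T$ onto an open subset of $M$, with $\Xi(0)=u$. The next lemma is a non-smooth form of the general position argument of Lazer and Solimini \cite{LS}.

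\begin{lemma}\label{lem:deform}
Let $u\notin\overline\Sigma$ be a pinch point of a continuous function $\psi$, let $\Xi$ be a chart at $u$, and let $F=\psi\circ\Xi$. Then there is no $\tau>0$ for which one of the following holds:
\begin{itemize}
\item[(a)] for some $e\in T$, $F(v+te)\le F(v)-\tau t$ for all small $v\in T$ and $t\ge0$;
\item[(b)] for some subspace $W\subset T$ of dimension $d+1$, $\Delta^2_wF(v)\le-\tau\|w\|^2$ for all small $v\in T$ and $w\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a) or (b). We shall find $\delta>0$ and a continuous $\chi:M\to[0,1]$, equal to $1$ near $u$, with the following property. For all $f\in\Gamma$ and $\eta>0$ there is $\tilde f\in\Gamma$ such that
\begin{equation}\label{eq:push}
\psi\circ\tilde f\le(\psi-\delta\chi^2)\circ f+\eta .
\end{equation}
Since $u$ is a pinch point, some $f\in\Gamma$ satisfies $\max(\psi-\delta\chi^2)\circ f<c(\psi)$. For small $\eta$, \eqref{eq:push} then contradicts the definition of $c(\psi)$.

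In both cases $\supp\chi$ is a small neighbourhood of $u$, disjoint from $\Sigma$, and $\tilde f=f$ outside $X=f^{-1}(\supp\chi)$. Replacing $\chi$ by $t\chi$, $t\in[0,1]$, in the formulas below gives a homotopy, so that $\tilde f\in\Gamma$.

In case (a), fix a small $t_0>0$ and put $\tilde f=\Xi(\Xi^{-1}\circ f+t_0\chi(f)e)$ on $X$. Then \eqref{eq:push} holds with $\delta=\tau t_0$.

In case (b), write $T=W\oplus V$ with $V$ closed, use coordinates $(w,y)$, and give $W$ a Euclidean norm $|\cdot|$. After decreasing $\tau$, we can choose $t_0>0$ such that $F(\cdot,y)+\frac\tau2|\cdot|^2$ is concave on $Q=\{w\in W:|w|\le3t_0\}$ whenever $\|y\|\le t_0$. Thus $F(\cdot,y)$ has a unique maximum point $p(y)$ in $Q$. By uniqueness and compactness of $Q$, the map $p$ is continuous. Along a ray issuing from $p(y)$ the function $F(\cdot,y)$ is non-increasing in $Q$, so its strong concavity gives
\begin{equation}\label{eq:ray}
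F\big(p(y)+(s+t)n,y\big)\le F\big(p(y)+sn,y\big)-\tfrac\tau2t^2
\end{equation}
whenever $|n|=1$, $s,t\ge0$ and $p(y)+(s+t)n\in Q$.

Take $\chi$ with support in $\Xi(\{|w|<t_0,\ \|y\|<t_0\})$. Given $f$, write $\Xi^{-1}\circ f=(w,y)$ on $X$. By Lemma \ref{lem:dim} there is a continuous $e:X\to W$, with $\max|e|<t_0$ as small as we wish, such that $w+e-p(y)$ does not vanish. On $X$ put
\[
n=\frac{w+e-p(y)}{|w+e-p(y)|},\qquad\tilde f=\Xi\big(w+\chi(f)(e+t_0n),\,y\big).
\]
By \eqref{eq:ray},
\[
F\big(w+e+\chi(f)t_0n,y\big)\le F(w+e,y)-\tfrac\tau2t_0^2\chi(f)^2 .
\]
The two arguments of $F$ in this inequality are within $\max|e|$ of $\Xi^{-1}\circ\tilde f$ and $\Xi^{-1}\circ f$ respectively. Since $F$ is uniformly continuous on the compact set $Q\times y(X)$, we obtain \eqref{eq:push} with $\delta=\tau t_0^2/2$ when $\max|e|$ is small.
\end{proof}

\subsection{The bumps on a constraint}

Let $M$ be as in (C) and let $u\in M$. We have $E=T_uM\oplus R_uY$. The implicit function theorem gives a $C^2$ chart $\Xi(v)=u+v+R_u\xi(v)$, defined for small $v\in T_uM$, with $\xi(0)=0$ and $\xi'(0)=0$. Differentiating $G\circ\Xi=0$ twice, we find $\Xi''(0)=-R_uG''(u)$ on $T_uM$. Hence
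\begin{equation}\label{eq:chart}
(\phi\circ\Xi)'(0)=d\phi(u),\qquad(\phi\circ\Xi)''(0)=D^2\phi(u)\quad\text{on }T_uM .
\end{equation}

\begin{lemma}\label{lem:C}
For every $\eta>0$ there is $\varrho>0$ with the following property. If $h:E\to\R$ is $L$-Lipschitz and $\Delta_y^2h(x)\le C\|y\|^2$ for all $x,y\in E$, where $C\ge0$, then
\[
\Delta^2_w(h\circ\Xi)(v)\le\big(C(1+\eta)^2+L(\Lambda(u)+\eta)\big)\|w\|^2\quad\text{for }\|v\|,\|w\|<\varrho .
\]
\end{lemma}

\begin{proof}
Write $\Xi(v\pm w)=x\pm y$. For $\varrho$ small, $\|y\|\le(1+\eta)\|w\|$ and
\[
2\|x-\Xi(v)\|=\|\Delta_w^2\Xi(v)\|\le(\Lambda(u)+\eta)\|w\|^2 .
\]
It remains to note that $\Delta^2_w(h\circ\Xi)(v)=\Delta^2_yh(x)+2\big(h(x)-h(\Xi(v))\big)$.
\end{proof}

By \eqref{eq:smooth}, the lemma applies to $h=-b_{a,s}=\min\{\|\cdot-a\|^2-s^2,0\}$ for $s\le r$, with $L=2r$ and $C=2\sigma_E$. Let $\sigma$ be as in Theorem \ref{thm:key}. We conclude that for every $\eta>0$ there is $\varrho>0$, \emph{independent of $a$ and of $s\le r$}, such that
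\begin{equation}\label{eq:semi}
\Delta^2_w(-b_{a,s}\circ\Xi)(v)\le(2\sigma+\eta)\|w\|^2\quad\text{for }\|v\|,\|w\|<\varrho .
\end{equation}

\subsection{The bumps on a Riemannian manifold}

Let $M$ be as in (R). We refer to \cite{La} for normal neighbourhoods and for the variation formulas on Hilbert manifolds. Geodesics are defined for all times, but two points need not be joined by a minimising one. We get around this with an argument from Ekeland's work \cite{Ek}. We say that $\ell$ \emph{touches $q$ from below at $x$} if $\ell\le q$ near $x$ and $\ell(x)=q(x)$.

\begin{lemma}\label{lem:geod}
If a $C^1$ function $\ell$ touches $d_a=\dist(a,\cdot)$ from below at $x\ne a$, then $x$ and $a$ are joined by a minimising geodesic.
\end{lemma}

\begin{proof}
Put $v=-\nabla\ell(x)$. We claim that
\begin{equation}\label{eq:claim}
\|v\|=1\quad\text{and}\quad d_a(\exp_xtv)=d_a(x)-t\ \text{ for small }t>0 .
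\end{equation}
Since $d_a$ is $1$-Lipschitz, $\|v\|\le1$. Fix a small $t>0$. Every curve from $x$ to $a$ meets the geodesic sphere of radius $t$ about $x$. So there are unit vectors $v_n$ with $d_a(\exp_xtv_n)\to d_a(x)-t$. By the triangle inequality, $d_a(\exp_xsv_n)\to d_a(x)-s$ for all $s\in(0,t]$. On the other hand, as $s\to0$,
\[
d_a(\exp_xsv_n)\ge\ell(\exp_xsv_n)=d_a(x)-s\langle v,v_n\rangle+o(s),
\]
uniformly in $n$. Hence $\liminf\langle v,v_n\rangle\ge1$, so $v_n\to v$, and \eqref{eq:claim} follows.

Let $\gamma(t)=\exp_xtv$, and let $t_1$ be the largest $t\le d_a(x)$ with $d_a(\gamma(t))=d_a(x)-t$. This identity then holds on $[0,t_1]$. Suppose that $t_1<d_a(x)$, and take $t_0<t_1$ close to $t_1$. The function $d_a(\gamma(t_0))-\dist(\gamma(t_0),\cdot)$ is smooth near $\gamma(t_1)$. It touches $d_a$ from below at that point, with gradient $-\dot\gamma(t_1)$. Applying \eqref{eq:claim} at $\gamma(t_1)$ contradicts the maximality of $t_1$. Thus $\gamma(d_a(x))=a$.
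\end{proof}

\begin{lemma}\label{lem:visc}
Let $s\le r$ and $\sigma=1+\kappa r^2/3$, and assume that the sectional curvature is at least $-\kappa$ on $N_s(a)$. If a $C^2$ function $\ell$ touches $q=\min\{d_a^2,s^2\}$ from below at $x$, then $\|d\ell(x)\|\le2r$ and $D^2\ell(x)[w,w]\le2\sigma\|w\|^2$ for all $w\in T_xM$.
\end{lemma}

\begin{proof}
The first bound holds because $q$ is $2r$-Lipschitz. If $d_a(x)\ge s$, then $\ell$ has a local maximum at $x$, and the second bound is clear.

If $d_a(x)<s$, there is a minimising geodesic $\gamma:[0,1]\to N_s(a)$ from $a$ to $x$. It is constant if $x=a$, and otherwise it is given by Lemma \ref{lem:geod} applied to $\sqrt\ell$. Let $w(t)$ be the parallel field along $\gamma$ with $w(1)=w$, and put
\[
\mathcal E(\tau)=\int_0^1\big\|\partial_t\exp_{\gamma(t)}(\tau t\,w(t))\big\|^2dt .
\]
Then $\ell(\exp_x\tau w)\le\mathcal E(\tau)$ for small $\tau$, with equality at $\tau=0$. By the second variation formula,
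\[
D^2\ell(x)[w,w]\le\mathcal E''(0)\le2\int_0^1\big(1+\kappa t^2\|\dot\gamma\|^2\big)\|w\|^2dt\le2\sigma\|w\|^2 .\qedhere
\]
\end{proof}

The chart $\Xi=\exp_u$ satisfies \eqref{eq:chart}. We now show that it also satisfies \eqref{eq:semi}. We use the Borwein-Preiss principle \cite{BP} in the following form. Let $H$ be continuous and bounded from below on a non-empty closed subset $Z$ of a Hilbert space, and let $\nu,\delta>0$. Then, for some $z_*$, the function $H+\nu\|\cdot-z_*\|^2$ attains its minimum over $Z$ at a point $z_0$ with $H(z_0)<\inf_ZH+\delta$.

\begin{lemma}\label{lem:R}
Let $u\in M$, $\Xi=\exp_u$ and $\eta>0$. There is $\varrho>0$ such that \eqref{eq:semi} holds for all $a$ and $s$ as in Lemma \ref{lem:visc}.
\end{lemma}

\begin{proof}
Put $F=q\circ\Xi=s^2-b_{a,s}\circ\Xi$ and $C=2\sigma+\eta$. At the origin of the chart, the metric is the scalar product of $T_uM$ and the Christoffel map vanishes. Both are continuous. By Lemma \ref{lem:visc} there is therefore $\varrho>0$, independent of $a$ and $s$, such that $F$ is Lipschitz on $\{\|z\|\le3\varrho\}$ and
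\begin{equation}\label{eq:test}
P''(z)[w,w]\le C\|w\|^2\quad\text{if $P\in C^2$ touches $F$ from below at $z$ and }\|z\|\le3\varrho .
\end{equation}
Suppose that $\Delta^2_wF(v)>C'\|w\|^2$ for some $C'>C$ and $\|v\|,\|w\|<\varrho$. On the cylinder
\[
Z=\{z=v+tw+y\ :\ |t|\le1,\ y\perp w,\ \|y\|\le\varrho\}
\]
consider
\[
H(z)=F(z)-\tfrac12C'\|w\|^2t^2-\beta t+N\|y\|^2,
\]
where $\beta$ is chosen so that $H(v+w)=H(v-w)$. Then $H(v\pm w)=H(v)+2\delta$ for some $\delta>0$. As $F$ is Lipschitz, $H\ge H(v)+\delta$ on $\partial Z$ when $N$ is large. The point $z_0$ given by the Borwein-Preiss principle is thus interior to $Z$. At $z_0$, the function $F$ is touched from below by a quadratic polynomial $P$ with $P''[w,w]=(C'-2\nu)\|w\|^2$. For small $\nu$ this contradicts \eqref{eq:test}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:key}, items 1--4]
Let $g$, $\lambda$ and $u$ be given by Theorem \ref{thm:vp}. Then $0\le g\le\lambda r^2<\eps$, and $g$ is $2\lambda r$-Lipschitz. Since $\phi(u)=c+g(u)$, items 1 and 3 hold, and $u\notin\overline\Sigma$. Let $\Xi$ be the chart at $u$ constructed above and put $F=(\phi-g)\circ\Xi$. For every $\eta>0$, the chart $\Xi$ is $(1+\eta)$-Lipschitz near $0$.

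If item 2 fails, there is a unit vector $e$ with $d\phi(u)[e]<-2\eps/r$. By \eqref{eq:chart}, for small $v$ and $t\ge0$,
\[
F(v+te)-F(v)\le\big(-2\eps/r+2\lambda r(1+\eta)\big)t .
\]
If item 4 fails, there is a subspace $W$ of dimension $d+1$ on whose unit sphere $D^2\phi(u)[w,w]<-\theta$. This sphere is compact, so the same inequality holds for $(\phi\circ\Xi)''(v)$ when $v$ is small. By \eqref{eq:semi} and the form of $g$, for small $v$ and small $w\in W$,
\[
\Delta^2_wF(v)\le\big(-2\sigma\eps/r^2+\lambda(2\sigma+\eta)\big)\|w\|^2 .
\]
Since $\lambda<\eps/r^2$, both coefficients are negative for small $\eta$. In either case this contradicts Lemma \ref{lem:deform}.
\end{proof}

\subsection{The lower bound}

For the lower bound the perturbation must be controlled from both sides. We achieve this with the regularisation of Lasry and Lions \cite{LL}.

\begin{proof}[Proof of Theorem \ref{thm:key}, homological case]
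\emph{Step 1) The perturbation.} We repeat the proof of Theorem \ref{thm:vp}, viewing the bumps as functions on $E$ and replacing each $h=h_t$ by
\[
\mathcal Rh(x)=\inf_{z\in E}\big\{h(z)+2\lambda_k\|z-x\|^2\big\}.
\]
The operator $\mathcal R$ preserves order and Lipschitz bounds, does not increase uniform distances, and satisfies $0\le\mathcal Rh\le h$. In particular (P1) persists. Since $\mathcal R(\lambda_kb_{a,r_k})(a)=\lambda_kr_k^2$, the points $a_i$ can be chosen so that (P2) holds. Since $0\le h\le\lambda_kr_k^2$, the infimum may be restricted to $\|z-x\|\le r_k$. So (P3) holds with $2r_k$ in place of $r_k$.

As an infimum of quadratic functions, $\mathcal Rh$ satisfies $\Delta_y^2\mathcal Rh\le4\lambda_k\|y\|^2$. Moreover $h+\lambda_k\|\cdot\|^2$ is convex, and
\[
\mathcal Rh(x)+2\lambda_k\|x\|^2=\inf_z\big\{h(z)+\lambda_k\|z\|^2+\lambda_k\|z-2x\|^2\big\}
\]
is the infimum over $z$ of a jointly convex function of $(x,z)$. It is therefore convex, which means that $\Delta_y^2\mathcal Rh\ge-4\lambda_k\|y\|^2$.

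We obtain a $2\lambda r$-Lipschitz function $g$ on $E$, with $0\le g<\eps$ and $|\Delta_y^2g|\le4\lambda\|y\|^2$, such that $\psi=\phi-g$ has $c(\psi)=c$ and a pinch point $u\in N_{2r}(K)$. Let $\theta$ be as in \eqref{eq:twosided}. Applying Lemma \ref{lem:C} to $\pm g$, we find $\theta'<\theta$ such that
\begin{equation}\label{eq:both}
|\Delta^2_w(g\circ\Xi)(v)|\le\theta'\|w\|^2\quad\text{for small }v,w .
\end{equation}
Items 1 and 2 and the bound $\tilde m_\theta(u)\le d$ follow as before.

\emph{Step 2) The homological argument.} Suppose that $\tilde m_{-\theta}(u)<d$. By the spectral theorem, $T_uM=W\oplus V$ with $\dim W<d$, $V$ closed, and $D^2\phi(u)[y,y]\ge\theta\|y\|^2$ for $y\in V$. By \eqref{eq:both} there are open balls $O_W\subset W$ and $O_V\subset V$, centred at $0$, such that $\psi\circ\Xi(w,\cdot)$ is convex on $O_V$ for every $w\in O_W$. Put $U=\Xi(O_W\times O_V)$ and $\Omega=\{\psi<c\}$. Note that $\Sigma\subset\Omega$.

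The open set $\Xi^{-1}(U\cap\Omega)$ projects onto an open set $O\subset O_W$, with convex fibres. A partition of unity gives a continuous section, so this projection is a homotopy equivalence. By excision,
\[
H_d(\Omega\cup U,\Omega)\cong H_d(U,U\cap\Omega)\cong H_d(O_W,O)=0,
\]
since $O\subset O_W$ are open subsets of a space of dimension less than $d$. Hence the map $H_d(\Omega,\Sigma)\to H_d(\Omega\cup U,\Sigma)$ is onto.

As $u$ is a pinch point, some $f\in\Gamma$ has its image in $\Omega\cup U$. It follows that some class of $\mathcal C$ is represented by a cycle supported in $\Omega$. This gives a member of $\Gamma$ on whose image $\psi<c$, contradicting $c(\psi)=c$.
\end{proof}

\section{Manifolds without a curvature bound}\label{sec:nocurv}

In this section $M$ is as in (R).

\subsection{Functionals satisfying (U)}

\begin{theorem}\label{thm:U}
Let $\phi\in C^2(M)$ satisfy {\rm(U)}, and let $\Gamma$ be a family of dimension at most $d$ with boundary $\Sigma$ such that $c=c(\phi)>\sup_\Sigma\phi$. For every bounded $Z\subset M$ and every $\theta>0$ there is $\eps>0$ with the following property. If $f\in\Gamma$, $\max\phi\circ f<c+\eps$ and $K=\im f\cap\{\phi\ge c\}\subset Z$, then some $u\in K$ satisfies $\|d\phi(u)\|\le\theta$ and $\tilde m_\theta(u)\le d$.
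\end{theorem}

Instead of transporting negative subspaces from point to point as in \cite{BCJS}, we select all the directions of descent at once. In this way curvature plays no role.

\begin{lemma}\label{lem:select}
Let $X$ be compact metrisable with $\dim X\le d$, and let $f:X\to M$ be continuous with $\tilde m_\theta(f(x))>d$ for all $x\in X$. For every $\eta>0$ there is a continuous unit vector field $n$ along $f$ such that $D^2\phi[n,n]\le-\theta$ and $d\phi[n]\le\eta$.
\end{lemma}

\begin{proof}
Let $T_x$ be the self-adjoint operator representing $D^2\phi(f(x))+\theta\langle\cdot,\cdot\rangle$. By compactness there is $\nu>0$ such that every $T_x+\nu$ is negative definite on some subspace of dimension $d+1$. With $t_-=\max\{-t,0\}$, put
\[
S_x=(T_x)_-,\qquad S'_x=(T_x+\nu)_- .
\]
These operators depend continuously on $x$, being uniform limits of polynomials in $T_x$. Each $S'_x$ has rank at least $d+1$. Let $\xi=\nabla\phi\circ f$, and for a continuous vector field $y$ along $f$ set
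\[
w=-S\xi+S'y .
\]

We claim that the fields $y$ for which $w$ does not vanish are dense for the uniform norm. Cover $X$ by finitely many compact sets $X'$, for each of which there are continuous fields $e_0,\dots,e_d$ along $f$ with $S'e_0,\dots,S'e_d$ linearly independent on $X'$. The condition ``$w\ne0$ on $X'$'' is open in $y$, so it suffices to show that it is dense. The orthogonal projection of $w$ on the span of the $S'e_i$ is $\sum\alpha_iS'e_i$, with $\alpha\in C(X',\R^{d+1})$. By Lemma \ref{lem:dim} and Tietze's theorem there is an arbitrarily small $\beta\in C(X,\R^{d+1})$ with $\alpha+\beta\ne0$ on $X'$. Replacing $y$ by $y+\sum\beta_ie_i$ proves the claim.

Choose such a field $y$ with $\|S'y\|\le\nu\eta$, and put $n=w/\|w\|$. Since $w$ lies in the spectral subspace of $T_x$ for $(-\infty,0]$, we have $D^2\phi[n,n]\le-\theta$.

Fix $x$, and let $P$ be the spectral projection of $T_x$ for $(-\infty,-\nu]$. Then $PS'=S'$ and $S\ge0$, so $\langle\xi,w\rangle\le\langle P\xi,Pw\rangle$. If $\|P\xi\|\le\eta$, the right-hand side is at most $\eta\|w\|$. Otherwise it is at most $-\nu\|P\xi\|^2+\nu\eta\|P\xi\|\le0$.
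\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
Let $L$ bound $\|D^2\phi\|$ on $N_3(Z)$. Choose $t_0\in(0,1)$ such that $Lt_0\le\theta/2$, and such that the difference in (U) is at most $\theta/2$ for $0\le t\le t_0$ and $\gamma(0)\in N_1(Z)$. Put $\delta=\theta t_0^2/4$ and $\eps=\delta/2$.

Suppose that the conclusion fails for some $f$. In $D_f$ consider the open sets
\[
\Omega=f^{-1}\big(N_1(Z)\cap\{\phi>\textstyle\sup_\Sigma\phi\}\big),\qquad O=\{x\in\Omega:\|d\phi(f(x))\|>\theta\}.
\]
On the compact set $X_0=\{\phi\circ f\ge c\}\setminus O$ we have $\tilde m_\theta(f(x))>d$. This inequality persists on a compact neighbourhood $X\subset\Omega$ of $X_0$. Let $\chi:D_f\to[0,1]$ be continuous, equal to $1$ on $X_0$ and supported in $X$. Then $\phi\circ f-\delta\chi^2<c$ on the compact set $D_f\setminus O$. So for some $\eta\in(0,\eps)$,
\[
\phi\circ f-\delta\chi^2+\eta<c\quad\text{on }D_f\setminus O .
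\]
Let $n$ be given by Lemma \ref{lem:select} on $X$, and put $f_1=\exp_f(t_0\chi n)$. By Taylor's formula,
\[
\phi\circ f_1\le\phi\circ f+\eta-\delta\chi^2 .
\]
Thus $\phi\circ f_1<c+\delta$ everywhere, and the compact set $X_1=\{\phi\circ f_1\ge c\}$ lies in $O$. On $O$ we have $\|d\phi(f_1)\|\ge\theta-Lt_0\ge\theta/2$.

Let $\chi_1:D_f\to[0,1]$ be continuous, equal to $1$ on $X_1$ and supported in $O$. Put
\[
f_2=\exp_{f_1}\big(-t_0\chi_1\nabla\phi(f_1)/\|\nabla\phi(f_1)\|\big).
\]
Then
\[
\phi\circ f_2\le\phi\circ f_1-\tfrac\theta2t_0\chi_1+\tfrac L2t_0^2\chi_1^2\le\phi\circ f_1-\delta\chi_1<c .
\]
Both deformations are stationary outside $\Omega$, so $f_2\in\Gamma$. This contradicts the definition of $c$.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $S$ be the unit sphere of $L^2(0,1)$, and let $h(u)=\int_0^1xu(x)^2dx$. Then $0<h<1$ on $S$. The gradient of $h$ on $S$ is $2(x-h(u))u$, which never vanishes. So $p=\|\nabla h\|^2$ is smooth and positive.

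Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-1,1]$. For $j\in\Z$ and $i\in\{0,1,2,3\}$ put
\[
a_{ji}=1+\tfrac12\chi(\log p-j)\,\sin\big(100e^{-j}h+i\pi/2\big).
\]
Let $Y$ be the Hilbert sum of copies $Y_{ji}$ of $\ell^2$. On $M=S\times\R^d\times Y$, with points $(u,z,y)$, consider the metric
\[
\|du\|^2+|dz|^2+\sum_{j,i}a_{ji}(u)\|dy_{ji}\|^2 .
\]
It is smooth, because locally only finitely many $a_{ji}$ differ from $1$. It lies between $\frac12$ and $\frac32$ times the product metric, so it is complete.

Put $A=h(u)+\|y\|^2$ and $B=|z|^2$. Then \eqref{eq:coer} holds. Fix $u_0\in S$, and let $\Gamma$ consist of the continuous maps from the closed unit ball of $\R^d$ to $M$ which agree with $z\mapsto(u_0,z,0)$ on the unit sphere. Let $\Sigma$ be the image of that sphere. By Brouwer's theorem every $f\in\Gamma$ meets $\{z=0\}$. Hence $c_\rho\ge0>h(u_0)-\rho=\sup_\Sigma\Phi_\rho$ for $\rho\in(1,2)$.

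The geodesic equations are
\[
\nabla_t\dot u=\tfrac12\sum_{j,i}\|\dot y_{ji}\|^2\nabla a_{ji},\qquad\ddot z=0,\qquad\frac d{dt}\big(a_{ji}(u)\dot y_{ji}\big)=0 .
\]
A geodesic with initial velocity $(0,0,w)$, where $w\in Y_{ji}$, therefore has $\ddot y(0)=0$ and $\nabla_t\dot u(0)=\frac12\|w\|^2\nabla a_{ji}$. Consequently
\[
D^2\Phi_\rho[w,w]=\big(2+\tfrac12\langle\nabla h,\nabla a_{ji}\rangle\big)\|w\|^2,\qquad w\in Y_{ji}.
\]
At a given point, choose $j$ with $|\log p-j|\le\frac12$, and then $i$ with $\cos(100e^{-j}h+i\pi/2)\le-1/\sqrt2$. We get
\[
\tfrac12\langle\nabla h,\nabla a_{ji}\rangle=25e^{-j}p\cos\big(100e^{-j}h+i\pi/2\big)\le-\frac{25}{\sqrt{2e}}<-10 .
\]
So $D^2\Phi_\rho[w,w]\le-8\|w\|^2$ on the infinite dimensional space $Y_{ji}$. The squared Riemannian norm of $w$ is at most $\frac32\|w\|^2$, and therefore $\tilde m_1=\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mp}}\label{sec:main}

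\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Denjoy-Young-Saks theorem \cite[Chapter IX, \S4]{Sa}, an arbitrary finite function on an interval has an infinite left derivative only on a null set. So for almost every $\rho\in I$ there are $L>0$ and $h_n\to0^+$ such that $\rho-h_n\in I$ and $c_{\rho-h_n}<c_\rho+Lh_n$. Fix such a $\rho$.

\medskip
\emph{Step 1) Almost optimal maps with bounded tops.} Choose $f_n\in\Gamma$ with
\[
\max\Phi_{\rho-h_n}\circ f_n\le c_\rho+Lh_n,
\]
and put $K_n=\im f_n\cap\{\Phi_\rho\ge c_\rho\}$. For $u\in K_n$,
\[
B(u)=\frac{\Phi_{\rho-h_n}(u)-\Phi_\rho(u)}{h_n}\le L,\qquad
A(u)=\Phi_{\rho-h_n}(u)+(\rho-h_n)B(u)\le c_\rho+2\rho L .
\]
Hence all the sets $K_n$ lie in a single set $Z_k$. By \eqref{eq:coer}, $Z_k$ is bounded and $B>-\beta$ on it for some $\beta>0$. Since $\Phi_\rho=\Phi_{\rho-h_n}-h_nB$, it follows that
\[
\max\Phi_\rho\circ f_n<c_\rho+\eps_n,\qquad\eps_n:=(L+\beta)h_n\to0 .
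\]

\emph{Step 2) Conclusion.} In case (C), or in case (R) under (K), apply Theorem \ref{thm:key} to $\Phi_\rho$ and $f_n$, with $\eps=\eps_n$ and $r=\eps_n^{1/3}$. The resulting points $u_n$ satisfy $\dist(u_n,K_n)\to0$, so they form a bounded sequence. The quantities $\Lambda(u_n)$, or $\kappa$, are bounded independently of $n$. This gives (i)--(iv) with $\zeta_n=O(\eps_n^{1/3})$. In the homological case, \eqref{eq:twosided} gives (v) as well.

Under (U), apply Theorem \ref{thm:U} with $Z=Z_k$ and $\theta=1/j$ to $f_{n_j}$, where $n_j\to\infty$ sufficiently fast.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
Let $\Sigma=\{w_1,w_2\}$, and let $\mathcal C$ be the set of classes in $H_1(S_\mu,\Sigma;\Z)$ with boundary $w_2-w_1$. Every path from $w_1$ to $w_2$ belongs to the associated homological family. Conversely, the image of each member of that family contains such a path. The two minimax values thus coincide, and Theorem \ref{thm:main} applies with $d=1$.
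\end{proof}

\begin{remark}
In \cite{BCJS} the points $u_n$ belong to $K_n$, which is used there to obtain $u_n\ge0$. For $C^2$ functionals we only get $\dist(u_n,K_n)\to0$. This still shows that weak limits of $\{u_n\}$ are non-negative when the maps $f_n$ take non-negative values.

If $M=S_\mu$ and $\Phi_\rho'$, $\Phi_\rho''$ are uniformly continuous on bounded sets, we may replace $u_n$ by a nearest point $v_n\in K_n$, after enlarging $\zeta_n$. Indeed, $w\mapsto w-\mu^{-1}(w,u_n)u_n$ maps $T_{v_n}S_\mu$ to $T_{u_n}S_\mu$ and differs from the inclusion by $o(1)$ in norm, and the same is true with $u_n$ and $v_n$ exchanged.
\end{remark}

\section{The case of $\Z_2$-families}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The argument of Section \ref{sec:main} does not involve any deformation. So it suffices to prove items 1--4 of Theorem \ref{thm:key} for a $\Z_2$-family and a functional $\phi$ which is even on $M$.

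The quotient $\overline M=M/\{\pm1\}$, with the distance $\min\{\|x-y\|,\|x+y\|\}$, is a complete metric space. Apply Theorem \ref{thm:vp} on $\overline M$ to the projections of the maps of $\Gamma$. A bump on $\overline M$ lifts to $\max\{b_{a,s},b_{-a,s}\}$. Hence the lift $g$ of the perturbation is even and still has the form described in Theorem \ref{thm:vp}.

Let $u\in M$ lie over the pinch point, and put $\psi=\phi-g$. Since $K=-K$, we have $\dist(u,K)<r$. Since $\phi(\pm u)\ge c$, neither $u$ nor $-u$ belongs to $\overline\Sigma$.

It remains to check that Lemma \ref{lem:deform} holds at $u$. As $u\ne0$, we can choose $\chi$ in its proof so that $\supp\chi$ and $-\supp\chi$ are disjoint from each other and from $\Sigma$. Then $X=f^{-1}(\supp\chi)$ is disjoint from $\iota X$, and $\dim X\le d$. Define $\tilde f$ on $X$ as before, put $\tilde f=-\tilde f\circ\iota$ on $\iota X$, and put $\tilde f=f$ elsewhere. Extending the homotopy in the same way, we see that $\tilde f\in\Gamma$. Inequality \eqref{eq:push} now holds with $\chi(x)^2+\chi(-x)^2$ in place of $\chi(x)^2$. This function equals $1$ near $u$ and near $-u$, so the pinch point in $\overline M$ yields the same contradiction. The rest of the proof of items 1--4 is unchanged.
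\end{proof}

\end{document}
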